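\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lsym}{L(1,\operatorname{sym}^2f)}

\title{Convolution identities for divisor functions with three free parameters and a classification of their weight functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

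\begin{document}
\maketitle

\begin{abstract}
Fedosova and Klinger-Logan evaluated the sums
\[
\sum_{\substack{n_1+n_2=n\\ n_1n_2\ne0}}\cQ(n_1,n_2)\sigma_{-r_1}(n_1)\sigma_{-r_2}(n_2),
\]
where $\cQ$ is a hypergeometric function with parameters $r_1,r_2,d$ in certain half-planes and $k=2d+r_1+r_2+2$ is an even integer. We evaluate the zeta-regularized sums for three independent complex parameters. For general $k$, an explicit multiple of $\sigma_{k-1}(n)$ takes the place of the cusp forms. For $r_1,r_2$ not odd integers, we then determine which other weight functions with the same singularities lead to convergent sums with a closed form. If $r_1=\pm r_2$, or if the weight has a convergent expansion at infinity, there are only the obvious ones. In the remaining case there are infinitely many more, and some of them produce odd Maa\ss\ forms.
\end{abstract}

\section{Introduction}

Let $\sigma_a(m)$ be the sum of the $a$-th powers of the positive divisors of $m\neq0$. This paper concerns exact formulas for the sums
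\begin{equation}\label{eq:sum}
\sum_{\substack{n_1+n_2=n\\ n_1,n_2\in\Z\setminus\{0\}}}\cQ(n_1,n_2)\sigma_{-r_1}(n_1)\sigma_{-r_2}(n_2),\qquad n\in\N,\quad r_1,r_2\in\C .
\end{equation}
The formulas of \cite{FKR,FK} are attached to an even integer $k$, the weight of the cusp forms that they contain. We show that there is also a formula for complex $k$. For instance, the function
\[
Y(\mu)=\zeta(\tfrac12)-2\mu\,\zeta(-\tfrac12)+\sum_{m\ge1}\frac{\sigma_{-1/2}(m)\,\sigma_{-1/2}(m+1)}{(\sqrt m+\sqrt{m+1})^{2\mu}},\qquad \Re\mu>1,
\]
continues meromorphically to $\C$ and satisfies
\begin{equation}\label{eq:ex}
Y(\mu)+\frac{\cos\pi\mu}{1-\sin\pi\mu}\,Y(-\mu)=\frac{\zeta(\mu)\zeta(\mu+\frac12)^2\zeta(\mu+1)}{4^{\mu}\,\zeta(2\mu)\zeta(2\mu+1)} .
\end{equation}

Recent interest in \eqref{eq:sum} began with a conjecture of Chester, Green, Pufu, Wang and Wen in string theory \cite{CGPWW}. Fedosova, Klinger-Logan and Radchenko \cite{FKR} proved it by evaluating such sums for even integer indices. Fedosova and Klinger-Logan \cite[Theorem A]{FK} then treated complex parameters $r_1,r_2,d$ with
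\begin{equation}\label{eq:old}
k:=2d+r_1+r_2+2\in\{6,8,10,\dots\},\qquad \Re r_1,\Re r_2\ge0,\qquad \Re d>0 .
\end{equation}
Their identity can also be read as Kuznetsov's formula for the twisted second moment of $L$-functions of weight $k$. The proof of that formula in \cite[Theorem 4.2]{BF} covers the region $|\Re r_1|+|\Re r_2|<k-2$ of absolute convergence, again for even $k$. It is further asserted in \cite[Section 1]{FK} that their weights are the only ones giving closed expressions, since any other weight should bring in Maa\ss\ forms and Eisenstein integrals. Theorem~\ref{thm:A} below removes the conditions \eqref{eq:old}, and Theorem~\ref{thm:B} says when this assertion is true.

Write $F={}_2F_1$. For $r_1,r_2,d\in\C$ let $k=2d+r_1+r_2+2$ and $\mathcal D=(d,\,d+r_1,\,d+r_2,\,d+r_1+r_2)$. Define $\cQ$ by
\begin{equation}\label{eq:Q}
\Big|\frac{n_1}{n}\Big|^{d+1}\cQ(n_1,n_2)=
\begin{cases}
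2\cos\frac{\pi r_1}2\;F\big(d+1,d+r_1+1;k;\tfrac n{n_1}\big)/\Gamma(k),& n_1<0,\\[3pt]
2\cos\frac{\pi(k-r_2)}2\;G_1+2\cos\frac{\pi(k+r_2)}2\;G_2,& n_1>0,
\end{cases}
\end{equation}
where
\begin{align*}
G_1&=\frac{\Gamma(r_2)\,F(d+1,d+r_1+1;1-r_2;-n_2/n_1)}{\Gamma(d+r_2+1)\Gamma(d+r_1+r_2+1)},\\
G_2&=\Big|\frac{n_2}{n_1}\Big|^{r_2}\frac{\Gamma(-r_2)\,F(d+r_2+1,d+r_1+r_2+1;1+r_2;-n_2/n_1)}{\Gamma(d+1)\Gamma(d+r_1+1)} .
\end{align*}
Removable singularities are always understood to be removed. The function $\cQ$ is holomorphic in $(r_1,r_2,d)$ unless $r_2$ is an odd integer. For fixed even $k$ it is entire in $(r_1,r_2)$, and by \cite[15.8.4]{NIST} it is the function $\cQ$ of \cite{FK}. Put
\[
Z_d^{(\alpha,\beta)}(\theta)=\frac{\cos\frac{\pi(\theta-\beta)}2}{\cos\frac{\pi\beta}2}\,\frac{(2\pi)^{\beta}\zeta(1-\beta)}{\Gamma(d+\beta+1)\Gamma(d+\alpha+\beta+1)}
+\frac{\cos\frac{\pi(\theta+\beta)}2}{\cos\frac{\pi\beta}2}\,\frac{(2\pi n)^{-\beta}\zeta(1+\beta)}{\Gamma(d+1)\Gamma(d+\alpha+1)}
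\]
and, for $\Re w$ large,
\[
\fS(w)=\sum_{\substack{n_1+n_2=n\\ n_1n_2\ne0}}\cQ(n_1,n_2)\sigma_{-r_1}(n_1)\sigma_{-r_2}(n_2)\,|n_1|^{-w}.
\]
All automorphic forms are on $\mathrm{SL}_2(\Z)$, and $\frac14+t_f^2$ is the eigenvalue of a Maa\ss\ cusp form $f$.

\begin{letterthm}\label{thm:A}
Let $n\in\N$. The series $\fS(w)$ continues meromorphically to $(w,r_1,r_2,d)\in\C^4$, and
\begin{equation}\label{eq:main}
\fS(0)=-Z_d^{(r_1,r_2)}(k)\,\sigma_{-r_1}(n)-Z_d^{(r_2,r_1)}(0)\,\sigma_{-r_2}(n)+\frac{\mathcal A(n)}{n^{d+r_1+r_2}}
\end{equation}
in the following two senses.
\begin{enumerate}
\item[\rm(i)] As an identity of meromorphic functions of $(r_1,r_2,d)\in\C^3$, it holds with
\[
\mathcal A(n)=\frac{(2\pi)^k\,\sigma_{k-1}(n)}{2\cos\frac{\pi r_2}2\;\zeta(1-k)\zeta(k-1)}\prod_{e\in\mathcal D}\frac{\zeta(-e)}{\Gamma(e+1)} .
\]
More precisely, $\fS$ is regular at $w=0$ and has this value whenever $r_2$ is not an odd integer, neither $k$ nor any entry of $\mathcal D$ is an integer, and neither of $\pm k$ is congruent modulo $2\Z$ to a nontrivial zero of $\zeta$ or to a number $1+2it_f$.
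\item[\rm(ii)] Let $k\ge2$ be a fixed even integer, and let $r_1,r_2\in\C$ be such that no entry of $\mathcal D$ lies in $\Z_{\le0}$. Then $\fS$ is regular at $w=0$, and \eqref{eq:main} holds with
\[
\mathcal A(n)=\frac{i^k\,\Gamma(k-1)}{(4\pi)^{k-1}(2\pi)^{r_2}}\sum_{f\in\cF_k}\frac{L(d+r_2+1,f)L(d+r_1+r_2+1,f)}{\Gamma(d+1)\Gamma(d+r_1+1)\,\|f\|^2}\,a_f(n),
\]
where $\cF_k$ is the set of normalized Hecke cusp forms $\sum a_f(m)q^m$ of weight $k$ and $\|f\|$ is the Petersson norm.
\end{enumerate}
\end{letterthm}

Part (ii) contains \cite[Theorem A]{FK}.\footnote{The cuspidal term is printed there with the opposite sign. The sign above agrees with the weight $12$ examples in \cite{FK} and with \cite{BF}.} The main point is part (i). It does not specialize to (ii): as $k$ approaches an even integer, the growing part of $\cQ$ tends to zero, but its regularized sum acquires a pole.

The closest precursor of (i) is Goldfeld's functional equation \cite{Go} for a hypergeometrically weighted shifted convolution of two holomorphic cusp forms. For $r_1=r_2=0$, the continuation of the underlying Dirichlet series is due to Vinogradov and Takhtadzhyan \cite{VT}. Our starting point is a summation formula obtained by the method of Kuznetsov \cite{Ku} and Motohashi \cite{Mo1}, which also underlies \cite{FK}. We show that its spectral terms are pairings of the weight with eigenfunctions of a single hypergeometric operator on $\R$. Since $\cQ$ is itself an eigenfunction, Green's formula removes almost all of these terms. Operators of this kind are known from tensor products of representations of $\mathrm{SL}_2(\R)$; see \cite{Ne}.

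We next give two examples and state the classification. Section~\ref{sec:prelim} collects the tools, Section~\ref{sec:proofs} proves Theorem~\ref{thm:A}, and Section~\ref{sec:class} proves Theorem~\ref{thm:B}.

\subsection{Examples}

\subsubsection{$r_1=r_2=\frac12$}
Put $k=2\mu+1$ and $\theta=(\sqrt{|n_1|}+\sqrt{|n_2|})/\sqrt n$. Up to a common factor, $\cQ$ equals $\theta^{-2\mu}$ for $n_1<0$ and $\cos(\pi\mu)\theta^{2\mu}-\sin(\pi\mu)\theta^{-2\mu}$ for $n_2<0$. Taking $n=1$ and using the functional equation of $\zeta$ gives \eqref{eq:ex}.

\subsubsection{$r_1=r_2=0$}
Put $k=2s$ and $n=1$. Let $\mathsf Q_{s-1}$ be the Legendre function of the second kind and $\gamma_0$ Euler's constant. The continuation of
\[
Y_0(s)=\frac12\Big(\gamma_0+\frac{\Gamma'}{\Gamma}(s)-\log2\pi\Big)+\sum_{m\ge1}\sigma_0(m)\sigma_0(m+1)\,\mathsf Q_{s-1}(2m+1)
\]
satisfies
\[
Y_0(s)-\tan^2\Big(\frac{\pi s}2\Big)Y_0(1-s)=\frac{\Gamma(s)^2\zeta(s)^4}{2\,\Gamma(2s)\zeta(2s-1)\zeta(2s)} .
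\]

\subsection{Weight functions with closed formulas}

Put $\nu_j=r_j/2$ and $\tau_\nu(m)=|m|^\nu\sigma_{-2\nu}(m)=\tau_{-\nu}(m)$. For a function $W$ on $\R\setminus\{0,1\}$ let
\[
S_W(n)=\sum_{\substack{n_1+n_2=n\\ n_1n_2\ne0}}W(n_1/n)\,\tau_{\nu_1}(n_1)\tau_{\nu_2}(n_2).
\]
The sum \eqref{eq:sum} is $n^{-\nu_1-\nu_2}S_{Q_k}(n)$, where $Q_k(x)=|x|^{-\nu_1}|1-x|^{-\nu_2}\cQ(x,1-x)$.

Assume that $r_1,r_2$ are not odd integers. We call $W\in C^\infty(\R\setminus\{0,1\})$ \emph{admissible} if its singularities have the same type as those of $Q_k$. This means that near $0$ there are smooth $A_1,A_2$ with
\[
W=|x|^{-\nu_1}A_1+|x|^{\nu_1}A_2\quad(\nu_1\notin\Z),\qquad W=|x|^{-|\nu_1|}A_1+|x|^{|\nu_1|}\log|x|\,A_2\quad(\nu_1\in\Z),
\]
and likewise near $1$ with $|1-x|$ and $\nu_2$. Every $W\in C_c^\infty(\R\setminus\{0,1\})$ is admissible. An admissible $W$ is \emph{summable} if, for some $\sigma>1+|\Re\nu_1|+|\Re\nu_2|$ and all $j\ge0$,
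\begin{equation}\label{eq:summable}
W^{(j)}(x)\ll_j|x|^{-\sigma-j},\qquad |x|\to\infty .
\end{equation}
It is \emph{regular at infinity} if near each of $\pm\infty$ it is a finite sum of terms $|x|^{-s}(\log|x|)^jg(1/x)$ with $g$ holomorphic at $0$. Let $\mathcal V$ be the linear span of the $Q_k$ with $k$ even and $k>2+|\Re r_1|+|\Re r_2|$.

We say that $S_W$ has a \emph{closed form} if it is a finite linear combination of multiplicative functions of $n$ and of derivatives $\partial_a^i\partial_b^j(n^a\sigma_b(n))$. By Theorem~\ref{thm:A}(ii), this is so for $W\in\mathcal V$. The explicit boundary term $B_W(n)$ defined in \eqref{eq:B} always has this form.

\begin{letterthm}\label{thm:B}
Suppose that $r_1,r_2\in\C$ are not odd integers.
\begin{enumerate}
\item[\rm(i)] Let $r_1=\pm r_2$ and let $W$ be summable. Then $S_W$ has a closed form if and only if $W(x)+W(1-x)\in\mathcal V$.
\item[\rm(ii)] Let $r_1\ne\pm r_2$ and let $W$ be summable and regular at infinity. Then $S_W$ has a closed form if and only if $W\in\mathcal V$.
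\item[\rm(iii)] Let $r_1\ne\pm r_2$. There is an infinite-dimensional space of summable $W$, meeting $\mathcal V$ only in $0$, such that $S_W(n)=-B_W(n)$ for all $n$. Moreover, for infinitely many Laplace eigenvalues there is a summable $W$ such that the numbers $n^{-1/2}(S_W(n)+B_W(n))$ are the Fourier coefficients of a nonzero odd Maa\ss\ cusp form with that eigenvalue.
\end{enumerate}
\end{letterthm}

Thus the assertion of \cite{FK} holds for admissible weights that are regular at infinity, up to the trivial antisymmetric weights in (i), and fails for general smooth ones. Proposition~\ref{prop:crit} gives a criterion that covers every summable $W$. We do not classify weights for odd integers $r_j$, or weights with other singularities at $0$ and $1$.

\section{Preliminaries}\label{sec:prelim}

Let $\mathcal N$ be the set of $\nu=(\nu_1,\nu_2)\in\C^2$ for which neither $2\nu_j$ is an odd integer. We call $\nu$ \emph{generic} if $2\nu_1,2\nu_2\notin\Z$, and \emph{small} if $|\Re\nu_1|,|\Re\nu_2|<\frac18$. We write $e(z)=e^{2\pi iz}$ and $\Gamma(a\pm b)=\Gamma(a+b)\Gamma(a-b)$, and $S(m,n;\ell)$ is the Kloosterman sum.

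\subsection{Divisor function and Estermann zeta function}
With the convention $\sigma_{-r}(0)=\zeta(r)$, Ramanujan's expansion reads
\begin{equation}\label{eq:ram}
\sigma_{-r}(m)=\zeta(1+r)\sum_{\ell\ge1}\ell^{-1-r}\sum_{\substack{h\bmod\ell\\(h,\ell)=1}}e(hm/\ell),\qquad m\in\Z,\ \Re r>1 .
\end{equation}
For $(h,\ell)=1$ and $\nu_1\ne0$, the function $E(u,h/\ell)=\sum_{m\ge1}\tau_{\nu_1}(m)e(hm/\ell)m^{-u}$ is meromorphic and of polynomial growth in vertical strips. Its only poles are at $u=1\pm\nu_1$, with residues $\zeta(1\pm2\nu_1)\ell^{-1\mp2\nu_1}$. By \cite[Lemma 3.7]{Mo2},
\begin{equation}\label{eq:est}
E(u,\tfrac h\ell)=2(2\pi)^{2u-2}\ell^{1-2u}\Gamma(1-u\pm\nu_1)\big[\cos(\pi\nu_1)E(1-u,\tfrac{\bar h}\ell)-\cos(\pi u)E(1-u,-\tfrac{\bar h}\ell)\big].
\end{equation}

\subsection{$L$-functions}
Let $\cF$ be the set of all normalized Hecke cusp forms, holomorphic or Maa\ss. Their Hecke eigenvalues $\lambda_f(m)$ are real, and $|\lambda_f(m)|\le\tau_{1/2}(m)$. For a Maa\ss\ form put $\mu_f=it_f$, with $t_f>0$, and let $\epsilon_f=\pm1$ be its parity. For $f\in\cF_k$ put $(\mu_f,\epsilon_f)=(\frac{k-1}2,i^k)$. In that case
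\begin{equation}\label{eq:norm}
a_f(m)=m^{\mu_f}\lambda_f(m),\qquad \frac{\Gamma(k-1)}{(4\pi)^{k-1}\|f\|^2}=\frac{2\pi^2}{(k-1)\Lsym}.
\end{equation}
We call $(\mu,\epsilon)$ \emph{tempered} if $\mu\in i\R$ and $\epsilon=\pm1$, or if $(\mu,\epsilon)=(\frac{k-1}2,i^k)$ with $k\ge2$ even.

Let $L_f(a)=\sum\lambda_f(m)m^{-1/2-a}$ and
\[
\gamma_{\mu,\epsilon}(a)=2(2\pi)^{-1-2a}\Gamma(\tfrac12+a\pm\mu)(\epsilon\cos\pi\mu-\sin\pi a),\qquad
\chi(a)=(2\pi)^{2a}\Gamma(-2a)\cos\pi a=\frac{\zeta(1+2a)}{2\zeta(-2a)} .
\]
Then $L_f$ is entire and $L_f(-a)=\gamma_{\mu_f,\epsilon_f}(a)L_f(a)$. For $\Re\nu_2$ large,
\begin{equation}\label{eq:omega}
\zeta(1+2\nu_2)\sum_{m\ge1}\frac{\tau_{\nu_1}(m)\lambda_f(m)}{m^{1/2+\nu_2}}=L_f(\nu_2+\nu_1)L_f(\nu_2-\nu_1)=:\omega_f .
\end{equation}
The last two formulas also hold for Eisenstein series, with $\tau_\mu$, $(\mu,1)$ and $L_\mu(a)=\zeta(\frac12+a+\mu)\zeta(\frac12+a-\mu)$ in place of $\lambda_f$, $(\mu_f,\epsilon_f)$ and $L_f$. This defines $\omega_\mu$. Writing $\gamma=\gamma_{\mu,\epsilon}$, we have
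\begin{equation}\label{eq:gamma}
\gamma(a)\gamma(-a)=1,\qquad\gamma(0)=\epsilon,\qquad\gamma(a)=\epsilon\,(|\mu|/2\pi)^{2a}\big(1+O(|\mu|^{-1})\big)\quad(|\mu|\to\infty)
\end{equation}
for tempered $(\mu,\epsilon)$. There are $O(T^2)$ forms with $|\mu_f|\le T$. The quantities $\omega_f/\Lsym$ and $\omega_{it}/|\zeta(1+2it)|^2$ grow at most polynomially in $|\mu_f|$ and $|t|$, locally uniformly in $\nu$.

\subsection{Bessel functions}
For a function $\phi$ on $(0,\infty)$ put
\[
\phi^+(\mu)=\frac{\pi}{\sin\pi\mu}\int_0^\infty\big(J_{-2\mu}(z)-J_{2\mu}(z)\big)\phi(z)\frac{dz}z,\qquad
\phi^-(\mu)=4\cos\pi\mu\int_0^\infty K_{2\mu}(z)\phi(z)\frac{dz}z .
\]
For $\phi=(z/2)^{2v}$ with $0<\Re v<\frac14$ and tempered $\mu$, the integrals converge absolutely, and \cite[10.22.43, 10.43.19]{NIST} give
\begin{equation}\label{eq:besmel}
\phi^+(\mu)=\Gamma(v\pm\mu)\cos\pi v,\qquad\phi^-(\mu)=\Gamma(v\pm\mu)\cos\pi\mu .
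\end{equation}
If $\phi$ is smooth and $z^j\phi^{(j)}(z)\ll_j\min(z^5,z^{-5})$ for all $j$, the Kuznetsov trace formula \cite[Theorems 2.3 and 2.5]{Mo2} states that
\begin{equation}\label{eq:kuz}
\sum_{\ell\ge1}\frac{S(m,\pm n;\ell)}{\ell}\phi\Big(\frac{4\pi\sqrt{mn}}\ell\Big)
=\sum_{f\in\cF}\epsilon_f^{\frac{1\mp1}2}\frac{\lambda_f(m)\lambda_f(n)}{\Lsym}\phi^\pm(\mu_f)
+\frac1{2\pi i}\int_{(0)}\frac{\tau_\mu(m)\tau_\mu(n)\phi^\pm(\mu)}{\zeta(1+2\mu)\zeta(1-2\mu)}d\mu .
\end{equation}
We also use the Plancherel formulas of Sears--Titchmarsh and Kontorovich--Lebedev \cite[Appendix B]{Iw}. For $\phi,\psi\in L^2(dz/z)$ and either sign,
\begin{equation}\label{eq:planch}
\int_0^\infty\phi\psi\,\frac{dz}z=\frac1{\pi^2}\int_0^\infty\phi^\pm(it)\psi^\pm(it)\,t\tanh\pi t\,dt+\sum_{k\ge2\text{ even}}\frac{k-1}{2\pi^2}\,\phi^\pm(\tfrac{k-1}2)\psi^\pm(\tfrac{k-1}2).
\end{equation}

\subsection{Hypergeometric functions}\label{sec:hyp}
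For generic $\nu$ and admissible $W$, let $c_0^\pm$ be the coefficient of $|x|^{\pm\nu_1}$ at $0$, and let $c_1^\pm$ be that of $|1-x|^{\pm\nu_2}$ at $1$. Put
\begin{equation}\label{eq:B}
B_W(n)=\tau_{\nu_2}(n)\sum_\pm c_0^\pm\,\zeta(\mp2\nu_1)n^{\mp\nu_1}+\tau_{\nu_1}(n)\sum_\pm c_1^\pm\,\zeta(\mp2\nu_2)n^{\mp\nu_2}.
\end{equation}
We reach integer values of $\nu_j$ through \emph{holomorphic families} of weights. Near $x=0$ such a family has the form $|x|^{-\nu_1}(A_1+\vartheta A_2)$, with $A_1,A_2$ holomorphic in the parameters. Here $\vartheta=|x|^{2\nu_1}$, except that $\vartheta=(|x|^{2\nu_1}-x^{2m})/(\nu_1-m)$ when $\nu_1$ is near an integer $m\ge0$. Near a negative integer we first change the sign of $\nu_1$. The same applies at $x=1$. In a family, $B_W(n)$ is holomorphic on $\mathcal N$, and this defines it at non-generic $\nu$. By cutting off the $A_j$ and varying only $\nu$, we can place any summable weight in a family of summable weights over the connected set
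\[
\Omega=\{\nu\in\mathcal N:\ |\Re\nu_1|+|\Re\nu_2|<\sigma-1\},
\]
with $\sigma$ as in \eqref{eq:summable}.

For admissible $U,V$ let $\ip UV=\int_\R UV\,dx$, taking the symmetric Hadamard finite part at $0$ and at $1$. The distribution $|x|^z$ has poles only at negative odd integers, so this bilinear pairing is holomorphic in families. The hypergeometric operator
\[
\cL W=\big(x(x-1)W'\big)'+\Big(\frac{\nu_1^2}x+\frac{\nu_2^2}{1-x}+\frac14\Big)W
\]
preserves admissibility and summability. We have $(\cL U)V-U\cL V=\{U,V\}'$, where $\{U,V\}=x(x-1)(U'V-UV')$. The difference of the values of $\{U,V\}$ at $\delta$ and at $-\delta$ involves only the powers $\delta^j$ and $\delta^{j\pm2\nu_1}$ with $j$ odd, possibly with logarithms. Its finite part is therefore zero, and likewise at $1$. Thus Green's formula holds with boundary terms at $\pm\infty$ only.

Let $\cW_\mu$ be the space of admissible solutions of $\cL W=\mu^2W$. By the method of Frobenius, a solution on one of the three intervals of $\R\setminus\{0,1\}$ has exactly one admissible extension, and fixed Cauchy data at $x=\frac12$ give a holomorphic family. Hence $\dim\cW_\mu=2$. For $2\mu\notin\Z$ we write $W=a_\pm(W)y_\mu+b_\pm(W)y_{-\mu}$, with the upper sign on $x>1$ and the lower sign on $x<0$, where
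\[
y_\mu(x)=|x|^{-\frac12-\mu}(1-\tfrac1x)^{-\nu_2}F\big(\tfrac12+\mu-\nu_2-\nu_1,\tfrac12+\mu-\nu_2+\nu_1;1+2\mu;\tfrac1x\big).
\]
We need two standard bounds.
\begin{enumerate}
\item[(E1)] An element of $\cW_\mu$ with fixed Cauchy data at $\frac12$ is $O(e^{C|\mu|})$ on compact subsets of $\R\setminus\{0,1\}$, and so are its local coefficient functions $A_j$ and all their derivatives. The function $\sin(2\pi\mu)|x|^{1/2+\mu}y_\mu(x)$ is entire in $\mu$ and $O(e^{C|\mu|})$ for $1/x$ in a small fixed complex disc.
\item[(E2)] On a line $\Re\mu=\sigma>0$ we have $y_\mu(x)\ll|x|^{-1/2-\sigma}$, uniformly for $x\le-1$ and $x\ge2$.
\end{enumerate}
The first follows from Gronwall's inequality and termwise estimation of the Gauss series. For the second, put $|2x-1|=\cosh\xi$. Then $U=y_\mu\sqrt{\sinh\xi}$ solves $U''=(\mu^2+O(e^{-\xi}))U$, and the Volterra equation for the decaying solution gives $U\ll e^{-\sigma\xi}$.

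Fix a smooth positive function $\eta$ with $\eta=1$ on $[-2,2]$ and $\eta=|x|$ for $|x|\ge3$. Put $[U,V]_w=\ip{U\eta^{-w}}V$.

\begin{lemma}\label{lem:green}
Let $U\in\cW_{\mu_0}$.
\begin{enumerate}
\item[\rm(a)] For $V\in\cW_\mu$, the function $[U,V]_w$ is meromorphic, with poles only in $\pm\mu_0\pm\mu-\N_0$. Only those signs are needed for which series starting with $|x|^{-1/2\pm\mu_0}$ and $|x|^{-1/2\pm\mu}$ occur in $U$ and $V$. If $0$ is not in this set and $\mu^2\ne\mu_0^2$, then $[U,V]_0=0$.
\item[\rm(b)] Let $\mu_0\in i\R\setminus\{0\}$, and let $V_\mu=V_{-\mu}\in\cW_\mu$ be holomorphic near $i\R$. Suppose that $[U,V_\mu]_w\ll|\mu|^{-2}$ for large $\mu\in i\R$, uniformly in $0<w<1$. Then
\[
\lim_{w\to0+}\frac1{2\pi i}\int_{(0)}[U,V_\mu]_w\,d\mu=2\sum_\pm b_\pm(U)\,a_\pm(V_{\mu_0}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The continuation follows by integrating the expansions at infinity term by term. Green's formula gives
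\[
(\mu_0^2-\mu^2)[U,V]_w=w\int_\R\{U,V\}\,\eta'\eta^{-w-1}dx,
\]
and the poles of the last integral lie in the same set. This proves (a).

In (b), the integrand tends to $0$ for $\mu\ne\pm\mu_0$, with dominated convergence away from these two points. Let $N=\sum_\pm b_\pm(U)a_\pm(V_{\mu_0})$. For $\mu=\mu_0+it$ with $t$ small, the leading terms at infinity give
\[
[U,V_\mu]_w=\frac N{w+it}+\frac{N'}{w-it}+O(1)
\]
with a constant $N'$. Part (a) forces $N'=N$. The resulting kernel $2Nw/(w^2+t^2)$ contributes $N$ to the limit. By evenness, so does the point $-\mu_0$.
\end{proof}

\section{Proofs}\label{sec:proofs}

We begin with a special case of Theorem~\ref{thm:A}. The general case is deduced from it in Section~\ref{sec:mero}.

\begin{thm}\label{thm:small}
Let $\nu$ be small and generic. Assume either the conditions of Theorem~\ref{thm:A}(i) together with $\Re k=1$, or those of Theorem~\ref{thm:A}(ii). Then $\fS(w)$ continues meromorphically to $\Re w>0$ and tends to the right side of \eqref{eq:main} as $w\to0+$.
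\end{thm}

\subsection{Preliminary results}

\subsubsection{The function $Q_k$}
Put $\Pi=\prod_{e\in\mathcal D}\Gamma(e+1)$.

\begin{lemma}\label{lem:Q}
For $\nu\in\mathcal N$ and $k\in\C$ we have $Q_k\in\cW_{(k-1)/2}$ and
\[
n^{-\nu_1-\nu_2}B_{Q_k}(n)=Z_d^{(r_1,r_2)}(k)\sigma_{-r_1}(n)+Z_d^{(r_2,r_1)}(0)\sigma_{-r_2}(n).
\]
For $k\notin\Z$,
\begin{equation}\label{eq:b}
b_-(Q_k)=0,\qquad b_+(Q_k)=\frac{2\pi\sin(\pi k/2)\,\Gamma(k-1)}{\cos(\pi\nu_2)\,\Pi}.
\end{equation}
For all $k$ with $\Re k>1$, the last expression equals $\lim_{x\to+\infty}x^{1-k/2}Q_k(x)$. For even $k\ge2$, the function $Q_k$ is a multiple of $y_{(k-1)/2}$ at both ends, and $\ip{Q_k}{Q_k}=4\pi^2/((k-1)\Pi)$.
\end{lemma}

\begin{proof}
By continuity we may take $\nu$ generic. The equation $\cL Q_k=(\frac{k-1}2)^2Q_k$ is the hypergeometric equation, and admissibility at $1$ is visible in \eqref{eq:Q}. On $\C\setminus[0,\infty)$ let
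\begin{equation}\label{eq:G}
G(z)=(-z)^{-d-1}F(d+1,d+r_1+1;k;1/z)/\Gamma(k).
\end{equation}
For $0<x<1$, \cite[15.8.4]{NIST} gives $x^{d+1}G(x\pm i0)=e^{\pm\pi i(d+1)}(G_1+e^{\pm\pi ir_2}G_2)$. Hence
\begin{equation}\label{eq:QG}
\cQ(x,1-x)=\sum_\pm e^{\pm\pi i\nu_1}G(x\pm i0)\qquad\text{for all }x<1,\ x\ne0.
\end{equation}
By \cite[15.8.2]{NIST}, near $0$ we have $G=A_1+(-z)^{r_1}A_2$ with $A_1,A_2$ holomorphic and
\[
A_1(0)=\frac{\Gamma(r_1)}{\Gamma(d+r_1+1)\Gamma(d+r_1+r_2+1)},\qquad A_2(0)=\frac{\Gamma(-r_1)}{\Gamma(d+1)\Gamma(d+r_2+1)}.
\]
So $\cQ=2\cos(\pi\nu_1)(A_1+|x|^{r_1}A_2)$ on both sides of $0$. This proves admissibility. The formula for $B_{Q_k}$ now follows from the functional equation of $\zeta$.

As $x\to+\infty$, the coefficients of $x^{k-1}$ in $G_1$ and $G_2$ are $\pm\pi\Gamma(k-1)/(\Pi\sin\pi r_2)$, which gives \eqref{eq:b}. For $\Re k>1$ these coefficients are limits, locally uniformly in $k$, by Gauss's theorem \cite[15.4.23]{NIST}.

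If $k$ is even and $\mu=\frac{k-1}2$, then $Q_k=a_+y_\mu$ on $x>1$ with $a_+=2i^k\cos(\pi\nu_2)/\Gamma(k)$. Apply Green's formula to $Q_k$ and $\partial_\mu Q_{2\mu+1}$. Since $(\cL-\mu^2)\partial_\mu Q_{2\mu+1}=2\mu Q_k$, we obtain $\ip{Q_k}{Q_k}=a_+\,\partial_\mu b_+$, which is the stated value.
\end{proof}

\subsubsection{Mellin transforms and the kernels $H_{\mu,\epsilon}$}
Write $\gamma=\gamma_{\mu,\epsilon}$. For generic $\nu$, define $H_{\mu,\epsilon}=H^{\nu_1,\nu_2}_{\mu,\epsilon}\in\cW_\mu$ by
\begin{equation}\label{eq:Hdef}
c_0^\pm=\chi(\pm\nu_1)\,\gamma(\nu_2\pm\nu_1).
\end{equation}
It is even in $\mu$. For even $k$, comparing \eqref{eq:Hdef} with the values $A_j(0)$ above gives
\begin{equation}\label{eq:Hk}
H_k:=H_{\frac{k-1}2,\,i^k}=\tfrac12\,i^k(2\pi)^{-2\nu_2}\,\Gamma(\tfrac k2+\nu_2\pm\nu_1)\,Q_k .
\end{equation}
Call a summable weight \emph{basic} if $W=|1-x|^{-\nu_2}\Psi$, where $\Psi$ is smooth on $\R$ and vanishes near $0$. For such a weight put $\widetilde\Psi_\pm(u)=\int_0^\infty\Psi(\pm x)x^{u-1}dx$. From now on $v=u+\nu_2-\frac12$, $\kappa=2(2\pi)^{-1-2\nu_2}$, and
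\begin{align*}
m_+(u)&=\kappa\,\Gamma(1-u\pm\nu_1)\Gamma(v\pm\mu)\,(\epsilon\cos\pi\mu\cos\pi\nu_1-\cos\pi u\cos\pi v),\\
m_-(u)&=\kappa\,\Gamma(1-u\pm\nu_1)\Gamma(v\pm\mu)\,(\cos\pi\nu_1\cos\pi v-\epsilon\cos\pi\mu\cos\pi u).
\end{align*}
For $\mu=\frac{k-1}2$ with $k$ even, $\cos\pi\mu=0$ and $\Gamma(v\pm\mu)\cos\pi v=\pi i^k\Gamma(\mu+v)/\Gamma(1+\mu-v)$.

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item[\rm(a)] The function $H_{\mu,\epsilon}$ has
\[
c_1^-=\chi(-\nu_2),\qquad c_1^+=\chi(\nu_2)\gamma(\nu_2+\nu_1)\gamma(\nu_2-\nu_1),\qquad a_+=\epsilon a_-=\chi(\mu)\gamma_{\nu_1,\epsilon}(\nu_2+\mu),
\]
and
\begin{equation}\label{eq:sym}
H^{\nu_1,\nu_2}_{\mu,\epsilon}(x)=\gamma(\nu_2+\nu_1)\gamma(\nu_2-\nu_1)H^{\nu_1,-\nu_2}_{\mu,\epsilon}(x)=\gamma(\nu_2-\nu_1)H^{\nu_2,\nu_1}_{\mu,\epsilon}(1-x).
\end{equation}
\item[\rm(b)] After division by $\Gamma(\frac12+\nu_2+\nu_1\pm\mu)\Gamma(\frac12+\nu_2-\nu_1\pm\mu)$, it is a holomorphic family for $(\nu,\mu)\in\mathcal N\times\C$.
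\item[\rm(c)] For basic $W$ and tempered $(\mu,\epsilon)$,
\begin{equation}\label{eq:MB}
\ip W{H_{\mu,\epsilon}}=\frac1{2\pi i}\int\big(\widetilde\Psi_+(u)m_+(u)+\widetilde\Psi_-(u)m_-(u)\big)\,du .
\end{equation}
The contour has the poles coming from $\Gamma(v\pm\mu)$ on its left and all other singularities on its right.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\nu$ be small and generic with $\Re\nu_2<0$, and let $(\mu,\epsilon)$ be tempered with $\mu\ne0$. For $x>0$ put
\[
I(\pm x)=\frac1{2\pi i}\int_{\Re v=1/8}m_\pm(u)\,x^{u-1}du .
\]
Away from their poles, $m_\pm(u)\ll|u|^{2\Re\nu_2-1}$. So the integrals converge absolutely, and we may close the contour to the right for $x<1$ and to the left for $x>1$. The recursion
\[
(u^2-\nu_1^2)\,m_\pm(u+1)=\pm(v^2-\mu^2)\,m_\pm(u)
\]
shows that each series of residues, multiplied by $|1-x|^{-\nu_2}$, solves $\cL W=\mu^2W$. The function $I$ is analytic at $-1$ because $m_-$ decays exponentially. The residues at $u=1\pm\nu_1$ give the coefficients \eqref{eq:Hdef} on both sides of $0$. For imaginary $\mu$, the residues at $v=-\mu$ give the stated $a_\pm$.

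On the line of integration, Stirling's formula gives $m_+(u)=\pi^2\kappa|\Im u|^{2\nu_2-1}(1+O(|u|^{-1}))$. Taking the Fourier transform, we see that $I(x)-\chi(-\nu_2)|1-x|^{-2\nu_2}$ is $C^1$ near $x=1$. Both local coefficients therefore agree on the two sides of $1$. Hence $|1-x|^{-\nu_2}H_{\mu,\epsilon}=I$ and $c_1^-=\chi(-\nu_2)$, provided the exponent in the preceding paragraph is read with the sign that this identity dictates: it is $|1-x|^{\nu_2}I$ that solves $\cL W=\mu^2W$, since the recursion says $(\Theta^2-\nu_1^2)I=x((\Theta+\frac12+\nu_2)^2-\mu^2)I$ with $\Theta=x\,d/dx$. Fubini's theorem gives \eqref{eq:MB}. These identities extend to all parameters by meromorphic continuation.

The first equality in \eqref{eq:sym} follows from \eqref{eq:Hdef} and $\gamma(a)\gamma(-a)=1$, and it yields $c_1^+$. The second follows by comparing coefficients at $0$. For (b), the Cauchy data of the quotient at $\frac12$ are holomorphic for $\nu_1\notin\Z$ by the formulas for $c_0^\pm$, and for $\nu_2\notin\Z$ by those for $c_1^\pm$. The remaining set has codimension two, so it is removable.
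\end{proof}

Put $\Phi_f=\omega_fH_{\mu_f,\epsilon_f}$ and $\Phi_\mu=\omega_\mu H_{\mu,1}$. By the functional equation of $L_f$, the coefficients of $\Phi_f$ are
\begin{equation}\label{eq:Phi}
c_0^\pm=\chi(\pm\nu_1)L_f(\mp\nu_1+\nu_2)L_f(\mp\nu_1-\nu_2),\qquad c_1^\pm=\chi(\pm\nu_2)L_f(\mp\nu_2+\nu_1)L_f(\mp\nu_2-\nu_1),
\end{equation}
and likewise for $\Phi_\mu$. Thus $\Phi_f$ and $\Phi_\mu$, like $S_W$, $B_W$ and $\cL$, are invariant under the \emph{symmetries}
\[
\nu_1\mapsto-\nu_1,\qquad\nu_2\mapsto-\nu_2,\qquad(x,\nu_1,\nu_2)\mapsto(1-x,\nu_2,\nu_1).
\]
As in (b), $\Phi_f$ is holomorphic on $\mathcal N$, and $\Phi_\mu$ has poles only at $\mu=\pm\mu_j$. Here $\mu_1,\dots,\mu_4$ denote the numbers $\frac12\pm\nu_1\pm\nu_2$. For generic $\nu$, a partition of unity writes every summable weight as a sum of images of basic weights under the symmetries.

\begin{lemma}\label{lem:decay}
For a family of summable weights and every $N$, we have $\ip W{H_{\mu,\epsilon}}\ll|\mu|^{-N}$ for large tempered $\mu$, locally uniformly in $\nu$. Suppose that near infinity $W$ is a finite sum of terms $|x|^{-s}g(1/x)$ with $g$ holomorphic at $0$. Then the bound also holds, locally uniformly, for the meromorphic continuation in the exponents $s$.
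\end{lemma}

\begin{proof}
Let $W$ be basic. Then $\widetilde\Psi_\pm$ decays rapidly in vertical strips. In the second case it continues meromorphically, with finitely many poles in each strip, and still decays rapidly. Take $N$ large and move the contour in \eqref{eq:MB} to $\Re v=-N-\frac14$. On this line Stirling's formula gives $m_\pm(u)\ll|\mu|^{-N}(1+|u|)^{C_N}$. For $\mu\in i\R$ we cross poles at $v=\pm\mu-j$. Their residues are $O(|\mu|^{C_N}|\widetilde\Psi_\pm(u)|)$ with $|\Im u|\sim|\mu|$, so they decay rapidly. For large $\mu=\frac{k-1}2$ no pole is crossed. This bounds the right side of \eqref{eq:MB} locally uniformly for all $\nu\in\C^2$.

For general $W$ and generic $\nu$, use \eqref{eq:sym} and \eqref{eq:gamma}. The maximum principle in $\nu$ covers the remaining points.
\end{proof}

\subsection{Toward Theorem \ref{thm:small}: contribution from the trace formula}

For $\alpha=\pm\nu_1$ and $\beta=\pm\nu_2$ put $P_{\alpha,\beta}(x)=|x|^\alpha|1-x|^\beta$. This function lies in $\cW_{1/2+\alpha+\beta}$.

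\begin{prop}\label{prop:sum}
For $\nu\in\mathcal N$ and summable $W$,
\begin{equation}\label{eq:spec}
\frac{S_W(n)+B_W(n)}{\sqrt n}=M_W(n)+\sum_{f\in\cF}\frac{\ip W{\Phi_f}}{\Lsym}\lambda_f(n)+\frac1{2\pi i}\int_{(0)}\frac{\ip W{\Phi_\mu}\,\tau_\mu(n)}{\zeta(1+2\mu)\zeta(1-2\mu)}\,d\mu ,
\end{equation}
where the contour is slightly indented at any poles on it. The term $M_W(n)$ is a finite linear combination of the functions $\partial_\mu^i\tau_\mu(n)|_{\mu=\mu_j}$. It vanishes if $W=\prod_j(\cL-\mu_j^2)W_0$ with $W_0$ summable. For small generic $\nu$,
\begin{equation}\label{eq:M}
M_W(n)=\sum_{\alpha=\pm\nu_1}\sum_{\beta=\pm\nu_2}\frac{\zeta(1+2\alpha)\zeta(1+2\beta)}{\zeta(2+2\alpha+2\beta)}\,\ip W{P_{\alpha,\beta}}\,\tau_{\frac12+\alpha+\beta}(n).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1.} Start with a basic weight at a small generic point. Keep $\Psi$ and $\nu_1$ fixed and increase $\Re\nu_2$. The weight stays summable, and
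\[
S_W(n)+B_W(n)=n^{\nu_2}\sum_{n_1\ne0}\tau_{\nu_1}(n_1)\,\sigma_{-2\nu_2}(n_1-n)\,\Psi(n_1/n),
\]
with the term $n_1=n$ included. For $\Re\nu_2>10$ insert \eqref{eq:ram}. By Mellin inversion,
\[
\sum_{n_1\ne0}\tau_{\nu_1}(n_1)e(hn_1/\ell)\Psi(n_1/n)=\sum_\pm\frac1{2\pi i}\int\widetilde\Psi_\pm(u)\,n^uE(u,\pm h/\ell)\,du .
\]
Move the contour to $\Re u=-1$. By \eqref{eq:ram}, the poles at $u=1\pm\nu_1$ give $\sqrt n$ times the two terms of \eqref{eq:M} with $\beta=\nu_2$. On the new line apply \eqref{eq:est} and expand the Dirichlet series. Everything converges absolutely, and the result is
\[
\sqrt n\,\zeta(1+2\nu_2)\sum_{m\ge1}\frac{\tau_{\nu_1}(m)}{m^{1/2+\nu_2}}\sum_\pm\sum_{\ell\ge1}\frac{S(m,\pm n;\ell)}\ell\,\phi_\pm\Big(\frac{4\pi\sqrt{mn}}\ell\Big),
\]
where
\begin{equation}\label{eq:phi}
\phi_\pm(z)=\frac\kappa{2\pi i}\int\Gamma(1-u+\nu_1)\Gamma(1-u-\nu_1)\big[\cos(\pi\nu_1)\widetilde\Psi_\mp(u)-\cos(\pi u)\widetilde\Psi_\pm(u)\big]\Big(\frac z2\Big)^{2v}du .
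\end{equation}
Any line $\Re u\le\frac34$ may be used here, so \eqref{eq:kuz} applies to $\phi_\pm$. Using the line $\Re v=\frac18$, we deduce from \eqref{eq:besmel} and \eqref{eq:MB} that
\begin{equation}\label{eq:trans}
(\phi_+)^+(\mu)+\epsilon\,(\phi_-)^-(\mu)=\ip W{H_{\mu,\epsilon}} .
\end{equation}
Summing over $m$ with \eqref{eq:omega} gives \eqref{eq:spec}, with only the two main terms found so far.

\emph{Step 2.} Move $\nu_2$ back to its original value, as Lemma~\ref{lem:decay} permits. For $\alpha=\pm\nu_1$, the pole $p=\frac12+\alpha-\nu_2$ of $\Phi_\mu$ crosses the imaginary axis from left to right, and $-p$ crosses it in the other direction. The integrand is even, so the continuation of the integral gains twice the residue at each $p$. From \eqref{eq:Phi},
\[
\operatorname*{Res}_{\mu=p}\Phi_\mu=\tfrac12\,\zeta(1+2\alpha)\zeta(1-2\nu_2)\zeta(1-2p)\,P_{\alpha,-\nu_2}.
\]
This supplies the other two terms of \eqref{eq:M}. The resulting formula is invariant under the symmetries. It therefore holds for all summable $W$ when $\nu$ is small and generic.

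\emph{Step 3.} In general, place $W$ in a family over $\Omega$ and continue from small $\nu$ to a neighborhood of the given point. The left side and the sum over $f$ are holomorphic. The integral becomes the integral over a fixed indented contour, plus residues at some of the points $\pm\mu_j$. So near the given point $M_W(n)$ is holomorphic and equals $\sum_jC_j(\nu)\tau_{\mu_j}(n)$, with $C_j$ meromorphic and independent of $n$. Restrict to a generic line through the point and take the constant term of the Laurent expansion. This gives the stated form of $M_W$.

Finally let $W=\prod_j(\cL-\mu_j^2)W_0$, with $W_0$ in a family. Then \eqref{eq:M} vanishes by Green's formula, and $\ip W{\Phi_\mu}=\prod_j(\mu^2-\mu_j^2)\ip{W_0}{\Phi_\mu}$ has no poles. So no residues arise, and $M_W=0$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:small}}

Put $\mu_0=\frac{k-1}2$ and apply Proposition~\ref{prop:sum} to $W=Q_k\eta^{-w}$ with $\Re w>1$. We have $B_W=B_{Q_k}$, which is given by Lemma~\ref{lem:Q}. The difference $n^w\fS(w)-n^{-\nu_1-\nu_2}S_W(n)$ is a finite sum that vanishes at $w=0$. By Lemmas~\ref{lem:green}(a) and~\ref{lem:decay}, the right side of \eqref{eq:spec} continues to $\Re w>0$, and we may let $w\to0+$ term by term in the sum over $f$.

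In case (i), $\mu_0$ is imaginary, nonzero and different from every $\pm\mu_f$, while $0<\Re\mu_j<1$. By Lemma~\ref{lem:green}(a), the main terms and all cusp forms contribute $0$. Since $\omega_\mu=L_{\nu_1}(\nu_2+\mu)L_{\nu_1}(\nu_2-\mu)$, Lemma~\ref{lem:H}(a) gives
\[
a_\pm(\Phi_{\mu_0})=\chi(\mu_0)L_{\nu_1}(-\nu_2-\mu_0)L_{\nu_1}(\nu_2-\mu_0)=\frac{\zeta(k)}{2\zeta(1-k)}\prod_{e\in\mathcal D}\zeta(-e).
\]
By Lemma~\ref{lem:green}(b), the integral in \eqref{eq:spec} tends to
\[
b_+(Q_k)\,\frac{\prod_{e\in\mathcal D}\zeta(-e)}{\zeta(1-k)\zeta(2-k)}\,\tau_{\mu_0}(n).
\]
Now insert \eqref{eq:b} and use
\[
\zeta(2-k)=2(2\pi)^{1-k}\Gamma(k-1)\sin(\tfrac{\pi k}2)\zeta(k-1),\qquad n^{\frac12-\nu_1-\nu_2}\tau_{\mu_0}(n)=\frac{\sigma_{k-1}(n)}{n^{d+r_1+r_2}} .
\]
This gives the stated $\mathcal A(n)$.

In case (ii), only $y_{\mu_0}$ occurs in $Q_k$. Lemma~\ref{lem:green}(a) removes the integral and every $f\notin\cF_k$. It also removes the main terms, because the numbers $\mu_0-\mu_j$ are the entries of $\mathcal D$. For $f\in\cF_k$, Lemma~\ref{lem:Q} and \eqref{eq:Hk} give
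\[
\ip{Q_k}{\Phi_f}=\frac{2\pi^2\,i^k(2\pi)^{-r_2}\,\omega_f}{(k-1)\Gamma(d+1)\Gamma(d+r_1+1)} .
\]
Here $\omega_f=L(d+r_2+1,f)L(d+r_1+r_2+1,f)$, and \eqref{eq:norm} finishes the proof. \qed

\subsection{Meromorphic continuation (proof of Theorem \ref{thm:A})}\label{sec:mero}

Let $\mathcal P$ consist of the numbers $0$, $\frac12$, $1\pm\nu_1\pm\nu_2$, $\frac12\pm it_f$ and $\rho/2$, where $\rho$ runs over the nontrivial zeros of $\zeta$.

\begin{lemma}\label{lem:D}
The two series $D_\pm(s)=\sum_{\pm n_1>2n}\tau_{\nu_1}(n_1)\sigma_{-2\nu_2}(n-n_1)|n_1/n|^{\nu_2-s}$ continue meromorphically to $(s,\nu)\in\C^3$. They are holomorphic at every point with $s\notin\mathcal P-\N_0$.
\end{lemma}

\begin{proof}
Let $\Re\nu_2$ and $\Re(s-\nu_2)$ be large. Use Step 1 of the last proposition, with $\Psi$ equal to $|x|^{\nu_2-s}$ for $\pm x\ge2+\frac1n$ and to $0$ for $\pm x\le2$. Then $\widetilde\Psi_\pm$ has a single pole, at $v=s-\frac12$. The right side of \eqref{eq:MB} is meromorphic in $(s,\nu,\mu)$. It has poles only where the contour is pinched, that is, where $\mu$ or $-\mu$ lies in $s-\frac12+\N_0$ or in $\frac12+\nu_2\pm\nu_1+\N_0$. By the proof of Lemma~\ref{lem:decay}, it decays rapidly in $\mu$, locally uniformly on $\C^3$.

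We list the poles that depend on $s$. The main terms give $s=1+\nu_2\pm\nu_1$. The Maa\ss\ forms give $s\in\frac12\pm it_f-\N_0$, and the holomorphic forms give $s\in-\N_0$. The Eisenstein integrand has its poles in $\mathcal R\cup-\mathcal R$, where
\[
\mathcal R=(s-\tfrac12+\N_0)\cup(\nu_2\pm\nu_1-\tfrac12+\N_0)\cup\{\mu:\zeta(1-2\mu)=0\}
\]
initially lies to the right of the contour. By deforming a compact part of the contour, we continue the integral meromorphically. It can be singular only where two elements of $\mathcal R$, possibly equal, have sum $0$. If such a condition involves $s$, it implies $s\in\mathcal P-\N_0$. Finally, there is no polar hyperplane independent of $s$, because for every $\nu$ the series converge when $\Re s$ is large.
\end{proof}

For $\pm x>2$ we have
\[
|1-x|^{\nu_2}Q_k(x)=|x|^{\nu_2}\big(|x|^{-k/2}g_\pm(1/x)+|x|^{k/2-1}h_\pm(1/x)\big),
\]
where $g_\pm,h_\pm$ are holomorphic in the unit disc and meromorphic in $(\nu,k)$. They are holomorphic in $(\nu,k)$ if $k\notin\Z$ and $r_2$ is not an odd integer. For fixed even $k\ge2$ we can take $h_\pm=0$ and $g_\pm$ entire in $\nu$. By Taylor's formula, $n^w\fS(w)$ is a finite combination of the functions $D_\pm(w+\frac k2+j)$ and $D_\pm(w+1-\frac k2+j)$ with $j\in\N_0$, plus a series that converges in as large a region as we wish. This proves the continuation.

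The conditions in (i) ensure that $\frac k2$ and $1-\frac k2$ lie outside $\mathcal P-\N_0$. The condition in (ii) ensures this for $\frac k2$. So in both cases $\fS$ is holomorphic at $w=0$, jointly with the free parameters. Theorem~\ref{thm:small} and the identity theorem now give \eqref{eq:main}. \qed

\section{Classification of weight functions}\label{sec:class}

For even $k\ge2$, the function $Q_k$ spans the space of elements of $\cW_{(k-1)/2}$ that are $O(|x|^{-k/2})$ at both ends. So the symmetries preserve $\mathcal V$. We may therefore assume that
\[
\Re\nu_2\ge|\Re\nu_1|,\qquad\text{and that }\nu_1=\nu_2\text{ if }r_1=\pm r_2 .
\]
By Lemma~\ref{lem:H}(b), $H_{\mu,\epsilon}$ then has no poles on $i\R$. By Lemma~\ref{lem:H}(a), its coefficient $a_+$ is finite and nonzero for all but finitely many $\mu\in i\R$. Since $a_-=\epsilon a_+$, the functions $H_{\mu,1}$ and $H_{\mu,-1}$ span $\cW_\mu$ for all but finitely many $\mu\in i\R$.

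\subsection{A spectral criterion}

\begin{prop}\label{prop:crit}
Let $W$ be summable. Then $S_W$ has a closed form if and only if $\ip W{H_{\mu,1}}=0$ for all $\mu\in i\R$ and $\ip W{\Phi_f}=0$ for all but finitely many $f\in\cF$.
\end{prop}

\begin{proof}
Sufficiency follows from \eqref{eq:spec}. For necessity we use a form of linear independence of characters. By strong multiplicity one, two distinct elements of $\cF$ have different eigenvalues at infinitely many primes. There are countably many pairs, so we can split the primes into infinite sets $P_1,P_2$, each of which separates all pairs. Say that a function $g$ on $\N$ has \emph{finite rank} if the matrix $(g(m_1m_2))$, with $m_i$ composed of primes from $P_i$, has finite rank. Closed forms have finite rank, by Leibniz's rule. The operator $Tg(n)=g(2n)+g(n/2)$, where $g(n/2)=0$ for odd $n$, preserves this property.

Write $\lambda_t=\tau_{it}$ for $t>0$. Let $\mathfrak m$ be a finite complex measure on $\cF\sqcup(0,\infty)$ with no atoms in $(0,\infty)$. We claim that if $\int\lambda_\pi(n)\,d\mathfrak m(\pi)$ has finite rank, then $\mathfrak m$ has finite support. The values $\cos(t\log p)$ at three primes determine $t$. So, after discarding countably many $t$, each map $\pi\mapsto(\lambda_\pi(p))_{p\in P_i}$ is a Borel injection into a compact product of real intervals. By the Hecke relations and the Stone--Weierstrass theorem, the functions $\lambda_\pi(m_i)$ span a dense subspace of $L^2(|\mathfrak m|)$ for each $i$. Hence the bounded nondegenerate form $\int\varphi_1\varphi_2\,d\mathfrak m$ on $L^2(|\mathfrak m|)$ has finite rank. So this space is finite-dimensional, which proves the claim.

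If $S_W$ has a closed form, then the sum $g$ of the last two terms in \eqref{eq:spec} has finite rank. Choose a polynomial $q\ne0$ such that $q(\tau_\mu(2))$ cancels the poles of the integrand on $i\R$. Since $T\lambda_\pi=\lambda_\pi(2)\lambda_\pi$, the claim applies to $q(T)g$. It shows that $\ip W{\Phi_\mu}$, and hence $\ip W{H_{\mu,1}}$, vanishes identically. The claim then applies to $g$ itself and gives the second condition.
\end{proof}

In particular, if $S_W$ has a closed form, no even Maa\ss\ form contributes to \eqref{eq:spec}.

\subsection{Completeness of the kernels}

\begin{lemma}\label{lem:complete}
Let $W$ be summable. Suppose that $\ip W{H_{\mu,\pm1}}=0$ for all $\mu\in i\R$, and that $\ip W{H_k}=0$ for all large even $k$. Then $W\in\mathcal V$.
\end{lemma}

\begin{proof}
Let $V\in C_c^\infty(\R\setminus\{0,1\})$ and $H^*=H^{\nu_1,-\nu_2}$. We first show that, for small generic $\nu$ and every summable $W$,
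\begin{equation}\label{eq:pars}
\pi^2\ip WV=\sum_{\epsilon=\pm1}\int_0^\infty\ip W{H_{it,\epsilon}}\ip V{H^*_{it,\epsilon}}\,t\tanh\pi t\,dt+\sum_{k\ge2\text{ even}}(k-1)\ip W{H_k}\ip V{H_k^*}.
\end{equation}
By \eqref{eq:sym}, the product $H(x)H^*(x')$ is invariant under the symmetries, so we may take $W$ basic. Form $\phi_\pm$ from $W$ by \eqref{eq:phi}. Form $\psi_\pm$ in the same way from $V$, with $-\nu_2$ in place of $\nu_2$. These functions lie in $L^2(dz/z)$ and satisfy \eqref{eq:trans}. We have
\[
\Gamma(1-u\pm\nu_1)\Gamma(u\pm\nu_1)(\cos^2\pi\nu_1-\cos^2\pi u)=\pi^2,
\]
so two applications of Parseval's formula for the Mellin transform give $\sum_\pm\int\phi_\pm\psi_\pm\,dz/z=\frac12\ip WV$. Now \eqref{eq:planch} and \eqref{eq:trans} give \eqref{eq:pars}.

Place the given $W$ in a family over a bounded connected open subset of $\Omega$ that contains small points. By Lemma~\ref{lem:H}(b), there is a polynomial $p_\nu(\mu^2)$, monic in $\mu^2$ and polynomial in $\nu$, that cancels all poles of $H(x)H^*(x')$ on $i\R$ over this set. We may also require it to vanish at $\mu=\frac{k-1}2$ for all even $k\le k_0$, with $k_0$ as large as we wish. Replace $V$ by $p_\nu(\cL)V$ in \eqref{eq:pars}. By Lemma~\ref{lem:decay}, both sides are then holomorphic in $\nu$. At the given point the right side vanishes. Since $V$ is arbitrary, $p_\nu(\cL)W=0$.

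So $W$ is a finite sum of summable generalized eigenfunctions of $\cL$. Let $U\in\cW_\mu$ be nonzero and summable, with $\Re\mu\ge0$, and put $k=2\mu+1$. Its decay at $-\infty$ shows that $\Re k>2+|\Re r_1|+|\Re r_2|$ and that $U$ is a multiple of $Q_k$. In particular, $\Pi$ is finite. Its decay at $+\infty$ and Lemma~\ref{lem:Q} show that $k$ is even. Finally, $(\cL-\mu^2)U_1=Q_k$ has no summable solution, since Green's formula would give $\ip{Q_k}{Q_k}=0$.
\end{proof}

\subsection{Weights that see only odd Maa\ss\ forms}

Put $a(\mu)=\chi(\mu)\gamma_{\nu_1,-1}(\nu_2+\mu)$ and $\sigma=2+|\Re\nu_1|+|\Re\nu_2|$. Fix a nonzero even polynomial $p_0$ that cancels the poles of $a$ in $0\le\Re\mu\le\sigma$, and let $p(\mu)=p_0(\mu)\prod_j(\mu^2-\mu_j^2)$. For an even entire function $h$ with $h(\mu)\ll e^{-|\mu|^2/2}$ in vertical strips, put
\[
W_h=\frac1{2\pi i}\int_{(0)}p(\mu)h(\mu)H_{\mu,-1}\,d\mu,\qquad \varrho(\mu)=4p(\mu)a(\mu)a(-\mu).
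\]

\begin{lemma}\label{lem:packet}
The weight $W_h$ is summable, $\ip{W_h}{H_{\mu,-1}}=\varrho(\mu)h(\mu)$ on $i\R$, and
\[
\frac{S_{W_h}(n)+B_{W_h}(n)}{\sqrt n}=\sum_{f\text{ odd Maa\ss}}\frac{\varrho(\mu_f)h(\mu_f)\,\omega_f}{\Lsym}\,\lambda_f(n).
\]
\end{lemma}

\begin{proof}
The Cauchy data of $H_{\mu,-1}$ at $\frac12$ are $O(e^{C|\mu|})$ on $i\R$, by \eqref{eq:Hdef} and, for non-generic $\nu$, the maximum principle. So $W_h$ is admissible by (E1). For $x\notin[0,1]$, evenness and a contour shift give
\begin{equation}\label{eq:Wh}
W_h(x)=\frac{\operatorname{sgn}x}{\pi i}\int_{(\sigma)}p(\mu)h(\mu)a(\mu)y_\mu(x)\,d\mu ,
\end{equation}
so $W_h$ is summable. The same holds with $p_0$ in place of $p$, and hence $M_{W_h}=0$ by Proposition~\ref{prop:sum}.

For $U=H_{\mu_0,\epsilon}$ with $(\mu_0,\epsilon)$ tempered and $\mu_0\ne0$, Fubini's theorem gives
\[
\ip{W_h}U=\lim_{w\to0+}\frac1{2\pi i}\int_{(0)}p(\mu)h(\mu)[U,H_{\mu,-1}]_w\,d\mu .
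\]
By (E1) and termwise integration, $[U,H_{\mu,-1}]_w\ll e^{C|\mu|}$ for large $\mu\in i\R$, uniformly in $0<w<1$. If $U=H_k$, the limit is $0$ by Lemma~\ref{lem:green}(a). If $\mu_0\in i\R$, Lemma~\ref{lem:green}(b) gives $2(1-\epsilon)p(\mu_0)h(\mu_0)a(\mu_0)b_+(U)$. This is $0$ for $\epsilon=1$ and $\varrho(\mu_0)h(\mu_0)$ for $\epsilon=-1$. Now apply \eqref{eq:spec}.
\end{proof}

\subsection{Non-vanishing of $L$-values}

Let $\Lambda$ be the set of numbers $\pm t_f$, where $f$ is an odd Maa\ss\ form with $\omega_f\ne0$. Its elements are counted without multiplicity.

\begin{lemma}\label{lem:nonv}
\begin{enumerate}
\item[\rm(a)] Let $k$ be even and sufficiently large, with $4\mid k$ if $\nu_1=\nu_2$. Then $\omega_f\ne0$ for some $f\in\cF_k$.
\item[\rm(b)] If $r_1\ne\pm r_2$, then $\#(\Lambda\cap[-T,T])$ is not $O(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=(|\mu|/2\pi)^2$ and $z_\alpha(X)=\sum_\pm\zeta(1\pm2\alpha)X^{\pm\alpha}$, so that $z_0(X)=\log X+2\gamma_0$. For fixed $n$ and large tempered $\mu$, formulas \eqref{eq:B}, \eqref{eq:Hdef}, \eqref{eq:gamma} and Lemma~\ref{lem:H}(a) give
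\begin{equation}\label{eq:R}
\begin{split}
2B_{H_{\mu,\epsilon}}(n)&=X^{2\nu_2}\big(R(X,n)+O(X^{-1/3})\big),\\
R(X,n)&=X^{-\nu_2}\big(\tau_{\nu_1}(n)z_{\nu_2}(X/n)+\epsilon\,\tau_{\nu_2}(n)z_{\nu_1}(X/n)\big).
\end{split}
\end{equation}
For non-generic $\nu$ we use the maximum principle. Note that $\zeta(1+2\nu_2)\ne0$.

(a) Euler's integral for \eqref{eq:G} is
\[
\Gamma(d+r_1+1)\Gamma(d+r_2+1)\,G(z)=\int_0^1\Big(\frac{t(1-t)}{t-z}\Big)^{k/2}t^{\nu_1-\nu_2-1}(1-t)^{\nu_2-\nu_1-1}(t-z)^{\nu_1+\nu_2}dt .
\]
For real $z$ at distance $\delta>0$ from $[0,1]$, the fraction has modulus at most $1/(1+\delta)$. For $z=x\pm i0$ with $0<x<1$, move the path to a semicircle with diameter $[0,1]$. There $|t(1-t)|=|\Im t|\le|t-x|$, with equality at only one point, so the integral tends to $0$ as $k\to\infty$. With \eqref{eq:Q}, \eqref{eq:QG} and \eqref{eq:Hk}, this gives $S_{H_k}(n)=o(X^{\Re\nu_2})$ for each $n$.

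Suppose that (a) fails along a sequence of $k$, which we may take with $\epsilon=i^k$ constant. By Theorem~\ref{thm:A}(ii), $S_{H_k}+B_{H_k}=0$ for these $k$. Hence $R(X,n)\to0$ along the sequence, for every $n$. If $\nu_1\nu_2=0$, this is false for $n=1$: either $\Re\nu_2>0$ and $R(X,1)\to\zeta(1+2\nu_2)$, or $|R(X,1)|\asymp\log X$. Otherwise $R(X,\cdot)$ is a combination of the multiplicative functions $\tau_{\nu_1}(n)n^{\pm\nu_2}$ and $\tau_{\nu_2}(n)n^{\pm\nu_1}$. They are distinct if $\nu_1\ne\nu_2$, and they coincide in pairs if $\nu_1=\nu_2$. Distinct ones differ at infinitely many primes. They are therefore linearly independent, since a shortest relation valid for all $n$ prime to some integer could be shortened by comparing $n$ with a prime multiple of $n$. The coefficient of $\tau_{\nu_1}(n)n^{-\nu_2}$ is the nonzero constant $\zeta(1+2\nu_2)$, or twice this. We have a contradiction.

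(b) Suppose that the count is $O(T)$. Take $\epsilon=-1$ and $X=(T/2\pi)^2$. The function $R(X,1)$ is an exponential polynomial in $\log X$. Either its modulus is $\asymp\log X$, or it is bounded, has bounded derivative in $\log X$, and has a nonzero constant term. So there are $c>0$ and arbitrarily large $T_0$ such that $|R(X,1)|\ge c$ for $T_0\le T\le(1+c)T_0$. By the weak type maximal inequality for the counting measure of $\Lambda$, we can choose $T$ in this interval with
\[
\#(\Lambda\cap[T-u,T+u])\le Cu\qquad\text{for all }u>0,
\]
where $C$ is independent of $T_0$. Put
\[
g(z)=e^{-z^2}\prod_{\lambda\in\Lambda}\Big(1-\frac{z^2}{(\lambda-T)^2}\Big)^2,\qquad h(it)=g(t-T)+g(-t-T).
\]
The $j$-th nearest point of $\Lambda$ is at distance at least $j/C$ from $T$, so the product is at most $e^{2\pi C|z|}$ in modulus. Since $g\ge0$ on $\R$ and $g(0)=1$, it follows that $\int_\R g\asymp1$ uniformly in $T$.

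The function $h$ vanishes on $i\Lambda$, so Lemma~\ref{lem:packet} gives $S_{W_h}(1)+B_{W_h}(1)=0$. By \eqref{eq:R},
\[
B_{W_h}(1)=\frac{p(iT)X^{2\nu_2}}{2\pi}\Big(R(X,1)\int_\R g+o(1)\Big).
\]
On the other hand, $S_{W_h}(1)$ involves only points $x\le-1$ and $x\ge2$. Stirling's formula gives $a(\mu)\ll|\mu|^{2\Re\nu_2-1/2}$ for large $\mu$ on $\Re\mu=\sigma$. So \eqref{eq:Wh} and (E2) give $S_{W_h}(1)\ll|p(iT)|X^{\Re\nu_2-1/4}$. For large $T$ this is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Weights in $\mathcal V$ give closed forms by Theorem~\ref{thm:A}(ii).

(i) If $W(1-x)=-W(x)$, then $S_W=0$. So we may assume that $W(1-x)=W(x)$ and that $S_W$ has a closed form. By \eqref{eq:sym} and \eqref{eq:gamma}, $H_{\mu,\epsilon}(1-x)=\epsilon H_{\mu,\epsilon}(x)$. Hence $W$ is orthogonal to $H_{\mu,-1}$ for $\mu\in i\R$, and to $H_k$ for $k\equiv2\pmod4$. By Proposition~\ref{prop:crit} and Lemma~\ref{lem:nonv}(a), it is also orthogonal to $H_{\mu,1}$ for $\mu\in i\R$, and to $H_k$ for large $k\equiv0\pmod4$. Lemma~\ref{lem:complete} gives $W\in\mathcal V$.

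(ii) Suppose that $S_W$ has a closed form. As in (i), $W$ is orthogonal to $H_{\mu,1}$ for $\mu\in i\R$, and to $H_k$ for all large even $k$. By Proposition~\ref{prop:crit}, it is then orthogonal to all of $\cW_{it}$ for all but finitely many $t\in\Lambda$.

Let $U_\mu\in\cW_\mu$ have fixed Cauchy data at $\frac12$. In $\ip W{U_\mu}$, the integral over a large compact interval is entire and of exponential type, by (E1). The coefficients $a_\pm(U_\mu)$ and $b_\pm(U_\mu)$ are Wronskians with $y_{\mp\mu}$ divided by $2\mu$, so (E1) bounds them too. Outside the interval, integrate the convergent expansions of $W$ and $y_{\pm\mu}$ term by term. Then multiply by $\mu\sin^2(2\pi\mu)$ and by suitable powers of $\cos\pi(s+\mu)\cos\pi(s-\mu)$, where $s$ runs over the finitely many exponents of $W$. This turns $\ip W{U_\mu}$ into an entire function of exponential type. It vanishes at all but finitely many points of $i\Lambda$. By Jensen's formula and Lemma~\ref{lem:nonv}(b), it vanishes identically. So $W$ is orthogonal to $\cW_\mu$ for every $\mu\in i\R$, and Lemma~\ref{lem:complete} applies.

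(iii) Since $\#(\Lambda\cap[0,T])\ll T^2$, the product
\[
h_0(\mu)=\prod_{t\in\Lambda,\ t>0}\Big(1+\frac{\mu^2}{t^2}\Big)e^{-\mu^2/t^2}
\]
is entire and $O(e^{C|\mu|^3})$. For any polynomial $q$, we may apply Lemma~\ref{lem:packet} to $h=q(\mu^2)h_0(\mu)e^{-\mu^4}$, and we obtain $S_{W_h}=-B_{W_h}$. The function $\ip{W_h}{H_{\mu,-1}}=\varrho(\mu)h(\mu)$ determines $q$, whereas every element of $\mathcal V$ is orthogonal to $H_{\mu,-1}$. This proves the first assertion.

By Lemma~\ref{lem:nonv}(b), there are infinitely many positive $t\in\Lambda$ with $\varrho(it)\ne0$. For such $t$ take $h=h_0(\mu)e^{-\mu^4}/(\mu^2+t^2)$. In Lemma~\ref{lem:packet}, only the odd forms with $t_f=t$ remain, and at least one of them has a nonzero coefficient. \qed

\end{document}
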